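# The asymptotic decomposition of higher Lie characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher Lie characters $\psi^\lambda$, indexed by the partitions $\lambda$ of $n$, sum to the regular character of the symmetric group. Decomposing them into irreducibles is Thrall's problem. Adin, Roichman and Tsilevich showed that many of them are asymptotically proportional to the regular character, and asked for the thresholds at which this fails for rectangles and for hooks.

We answer the question for every sequence of partitions. If $\lambda$ has $m_r$ parts equal to $r$, then $\psi^\lambda$ tends to be regular if and only if $m_1=o(\sqrt n)$ and $m_2=o(n)$. More generally, suppose that $m_1/\sqrt n\to a$ and $2m_2/n\to b$. For $a,b<1$ we give an asymptotic formula for the multiplicity of a Plancherel-typical irreducible. For all other $(a,b)$, we show that $\psi^\lambda$ is asymptotically singular with respect to the regular character. We also give a formula that holds uniformly over balanced irreducibles, where the critical scale for $m_r$ is $n^{r/4}$ in place of $n^{r/2}$.

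**Contents**

1. Introduction
2. Partitions with few parts equal to 1 or 2
3. The limit law ($m_1/\sqrt n\to a$, $2m_2/n\to b$)
4. Balanced irreducibles

## 1. Introduction

Let $\lambda$ be a partition of $n$ with $m_r$ parts equal to $r$. The *higher Lie character* $\psi^\lambda$ is the character of $\mathfrak S_n$ with Frobenius characteristic $\prod_r h_{m_r}[\mathrm{Lie}_r]$, where $\mathrm{Lie}_r$ is the characteristic of the degree $r$ part of the free Lie algebra. Its degree is $n!/z_\lambda$, where $z_\lambda=\prod_r r^{m_r}m_r!$. Thrall [Th] asked in 1942 for the multiplicities
$$M_{\lambda,\nu}=\langle\psi^\lambda,\chi^\nu\rangle$$
of the irreducible characters $\chi^\nu$. We shall be concerned with the size of these numbers, and not with a combinatorial rule for them.

### 1.1. Motivation from the Lie character

Write $f^\nu=\chi^\nu(1)$. Kraśkiewicz and Weyman [KW] showed that $M_{(n),\nu}$ counts the standard tableaux of shape $\nu$ whose major index is $1$ modulo $n$. By the estimates of Swanson [Sw], this is close to $f^\nu/n$ unless $f^\nu$ is small. For general $\lambda$ it is therefore natural to study the ratio
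$$R_\lambda(\nu)=\frac{M_{\lambda,\nu}}{f^\nu/z_\lambda}.$$
We regard it as a random variable under the Plancherel measure $\mathrm{Pl}(\nu)=(f^\nu)^2/n!$.

Using the terminology of Adin, Roichman and Tsilevich [ART], we say that a sequence $\psi^\lambda$, with $n\to\infty$, *tends to be regular* if $R_\lambda\to1$ in probability. We call it *asymptotically singular* if $R_\lambda\to0$ in probability.

In [ART], regularity is proved for a number of families and for a random $\lambda$. It is shown to fail for $(2^k)$, and for the hooks $(n-k,1^k)$ with $k>(2+\varepsilon)\sqrt n$ [ART, Props. 9.1, 9.4]. Two questions are left open there.

* [ART, Problem 9.2] How fast may $k$ grow with $m$ if the characters of the rectangles $(m^k)$ are to tend to be regular?
* [ART, Problem 9.3] How fast may $k$ grow with $n$ if the characters of the hooks $(n-k,1^k)$ are to tend to be regular?

### 1.2. Summary of results

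In Section 2, we prove that for every $\lambda$
$$\boxed{\ \mathbb E\,|R_\lambda-1|=O\Big(\frac{m_1^2+m_2}{n}+\frac1{\sqrt n}\Big)\ }$$
with an absolute implied constant (Regularity Theorem 2.1). In particular, parts of size at least $3$ never obstruct regularity.

In Section 3, we find every possible limit of $R_\lambda$ (Limit Theorem 3.1). Suppose that $m_1/\sqrt n\to a$ and $2m_2/n\to b$. If $a,b<1$, then $R_\lambda(\nu)$ is asymptotic in probability to an explicit product of Gaussian likelihood ratios, evaluated at the normalized values of $\chi^\nu$ on cycles. Otherwise $\psi^\lambda$ is asymptotically singular. It follows that
$$\boxed{\ \psi^\lambda\text{ tends to be regular}\iff m_1=o(\sqrt n)\text{ and }m_2=o(n).\ }$$
This settles both problems (Corollaries 3.6 and 3.7). Rectangles of width $m\ge3$ may have any height. For hooks, regularity holds exactly when $k=o(\sqrt n)$, and singularity begins at $k\sim\sqrt n$.

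In Section 4, we replace typical shapes $\nu$ by all shapes with $O(\sqrt n)$ rows and columns. We show that $M_{\lambda,\nu}\sim f^\nu/z_\lambda$ uniformly over these shapes if $m_r=o(n^{r/4})$ for $r\le4$, and that none of the four conditions can be relaxed (Theorem 4.1).

### 1.3. Earlier work on multiplicities of induced characters

For background on Thrall's problem see Reutenauer [Re, Ch. 8]. Schocker [Sc] gave a formula for all $M_{\lambda,\nu}$, which involves signs and denominators.

Kempe and Shalev [KS] compared an induced character with the regular one by counting the elements of the inducing subgroup in each conjugacy class. Kempe, Pyber and Shalev [KPS] carried this out for subgroups of $\mathfrak S_n$ of large minimal degree. Our inequality (4) is of their type. The subgroups considered here may have minimal degree $2$ or $3$, and require a finer count.

The limit law rests on Kerov's central limit theorem [Ke], as extended by Hora [Ho] and by Ivanov and Olshanski [IO]. Méliot [Me] found shifts of its means for Schur–Weyl measures, and a doubling of its variances for Gelfand measures. Both kinds of deformation appear below. Identifying the limit of a likelihood ratio from its low-order terms and its second moment is familiar from random graphs (see Janson [Ja]). The case $b=0$ of our answer parallels the result of Onatski, Moreira and Hallin [OMH] for spiked random matrices.

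### 1.4. Notation and background

We write $(n)_s=n(n-1)\cdots(n-s+1)$. For $g\in\mathfrak S_n$, let $s(g)$ be the number of points moved by $g$, and $c(g)$ the number of its cycles of length at least $2$. The lengths of these cycles form the *reduced type* $\rho$ of $g$. The class $\mathcal C_\rho$ of $g$ has size $(n)_s/z_\rho$, where $s=s(g)$. We shall use the elementary bounds
$$(n)_s\ge (n/e)^s,\qquad z_\rho\le s^{c(g)}. \tag{1}$$
Put $\hat\chi^\nu=\chi^\nu/f^\nu$, and write $\hat\chi(g)$ or $\hat\chi_\rho$ for the random variable $\nu\mapsto\hat\chi^\nu(g)$. Expectations and $L^2$ norms of functions of $\nu$ refer to $\mathrm{Pl}$.

| Symbol | Meaning |
|---|---|
| $Z_\lambda$, $\omega$, $\psi^\lambda_n$ | centralizer, linear character and induced character, Section 1.4.1 |
| $P_\varphi$, $d_n(\lambda)$ | measure of a character and distance from $\mathrm{Pl}$, Section 1.4.2 |
| $\xi_j$, $X_j$, $\mathrm{He}_k$ | normalized characters, Gaussians and Hermite polynomials, Section 1.4.3 |
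| $u_j$, $g_j$, $G$ | the limit law, Section 3 |

**1.4.1. Higher Lie characters as induced characters.** It will be useful to allow $|\lambda|\le n$. Fix a permutation $\sigma$ of cycle type $\lambda$ in $\mathfrak S_{|\lambda|}$, and call its cycles *blocks*. Let $Z_\lambda=\prod_r C_r\wr\mathfrak S_{m_r}$ be its centralizer in $\mathfrak S_{|\lambda|}$, regarded as a subgroup of $\mathfrak S_n$.

An element $h\in Z_\lambda$ permutes the blocks. Consider a cycle of this action, made of $i$ blocks of size $r$. On their union, $h^i=\sigma^w$ for a unique $w\in\mathbb Z/r\mathbb Z$. We call the restriction of $h$ to this union a *piece of type* $(r,i,w)$.

A piece of type $(r,1,0)$ is the identity, and is called trivial. Any other piece moves all of its $ri$ points, in $\gcd(r,w)$ cycles of equal length. On a given set of $i$ blocks there are $(i-1)!\,r^{i-1}$ pieces of type $(r,i,w)$. Hence the number of $h\in Z_\lambda$ having $N_\tau$ pieces of each nontrivial type $\tau=(r,i,w)$ is
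$$\prod_r (m_r)_{I_r}\ \prod_\tau\frac1{N_\tau!}\Big(\frac{r^{i-1}}{i}\Big)^{N_\tau},\qquad I_r=\sum_{i,w}iN_{(r,i,w)}. \tag{2}$$

Let $\omega(h)$ be the product of $\exp(2\pi\sqrt{-1}\,w/r)$ over the pieces of $h$. This is a linear character of $Z_\lambda$, and we put
$$\psi^\lambda_n=\mathrm{Ind}_{Z_\lambda}^{\mathfrak S_n}\,\omega .$$
For $|\lambda|=n$ this is $\psi^\lambda$ [Re, Ch. 8], and for empty $\lambda$ it is the regular character. We define $M_{\lambda,\nu}$ and $R_\lambda$ from $\psi_n^\lambda$ as before. *Theorems 2.1, 3.1 and 4.1 are proved for all $|\lambda|\le n$.*

Frobenius reciprocity gives
$$R_\lambda=\sum_{h\in Z_\lambda}\omega(h)\hat\chi(h)=\sum_\rho A_\rho\hat\chi_\rho,\qquad A_\rho=\sum_{h\in Z_\lambda\cap\,\mathcal C_\rho}\omega(h). \tag{3}$$
By column orthogonality, the $\hat\chi_\rho$ are orthogonal and $\|\hat\chi_\rho\|_2^2=1/|\mathcal C_\rho|$. So $\mathbb ER_\lambda=1$, and (1) gives
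$$\|R_\lambda-1\|_2\le\sum_{1\ne h\in Z_\lambda}(e/n)^{s(h)/2}\,s(h)^{c(h)/2}. \tag{4}$$

**1.4.2. The measure of a character.** A character $\varphi$ of $\mathfrak S_n$ defines a probability measure $P_\varphi(\nu)=\langle\varphi,\chi^\nu\rangle f^\nu/\varphi(1)$. For a sum of characters, this is the mixture of the measures of the summands, weighted by their degrees. The measure of $\psi_n^\lambda$ is $R_\lambda\cdot\mathrm{Pl}$, and its total variation distance from $\mathrm{Pl}$ is
$$d_n(\lambda)=\tfrac12\,\mathbb E|R_\lambda-1|=1-\mathbb E\min(R_\lambda,1).$$
Thus regularity means $d_n(\lambda)\to0$, and singularity means $d_n(\lambda)\to1$.

**Lemma 1.1 (Contraction).** *Let $T$ be an additive map from characters of one symmetric group to characters of another, which multiplies all degrees by the same positive constant. Then*
$$\|P_{T\varphi}-P_{T\varphi'}\|_{TV}\le\|P_\varphi-P_{\varphi'}\|_{TV}.$$

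*Proof.* We have $P_{T\varphi}=\sum_\mu P_\varphi(\mu)P_{T\chi^\mu}$, so $T$ acts on measures by a Markov kernel. ∎

**1.4.3. Kerov's central limit theorem.** For $j\ge2$, put
$$\xi_j(\nu)=n^{j/2}\,\hat\chi^\nu_{(j)}/\sqrt j.$$
Let $X_2,X_3,\dots$ be independent standard Gaussians. Define the Hermite polynomials by $\sum_k\mathrm{He}_k(x)y^k/k!=e^{xy-y^2/2}$. The following result is [IO, Thms. 6.1 and 6.5].

**Theorem 1.2 (Kerov, Hora, Ivanov–Olshanski).** *As $n\to\infty$, jointly in distribution for any finite set of reduced types $\rho$,*
$$n^{|\rho|/2}\hat\chi_\rho\longrightarrow\prod_{j\ge2}j^{k_j/2}\,\mathrm{He}_{k_j}(X_j),$$
*where $k_j$ is the number of parts of $\rho$ equal to $j$. In particular $\xi_j\to X_j$.*

## 2. Partitions with few parts equal to 1 or 2

Put
$$\delta=\frac{m_1^2+m_2}{n}+\frac1{\sqrt n}.$$

**Theorem 2.1 (Regularity).** *There are absolute constants $C,\delta_0>0$ such that $\|R_\lambda-1\|_2\le C\delta$ whenever $\delta\le\delta_0$. Consequently $d_n(\lambda)=O(\delta)$ for all $\lambda$.*

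For example, take $\lambda=(3^k)$ and $n=3k$. Then $A_{(3)}=-k$, so (3) gives $\|R_\lambda-1\|_2^2\ge1/(3n)$. The term $1/\sqrt n$ in the $L^2$ bound is therefore best possible.

### 2.1. A generating series for the centralizer

The following estimate is used again in Section 4.

**Lemma 2.2.** *Let $u>0$ and $v\ge1$, and suppose that $rm_ru^r\le1/2$ for all $r$. Put $t_r=rm_r(u\sqrt v)^r$. Then*
$$\sum_{h\in Z_\lambda}u^{s(h)}v^{c(h)}\le\exp\Big(t_1^2+\sum_{r\ge2}(t_r+t_r^2)\Big).$$

*Proof.* Replace $(m_r)_{I_r}$ by $m_r^{I_r}$ in (2), and sum over the $N_\tau$. This bounds the left side by the exponential of
$$\sum_{(r,i,w)\text{ nontrivial}}\frac{m_r^i\,r^{i-1}}{i}\,u^{ri}v^{\gcd(r,w)}.$$
Fix $r$. For $i=1$ there are $r-1$ values of $w$, each with $\gcd(r,w)\le r/2$. These contribute at most $t_r$, and nothing if $r=1$. The terms with $i\ge2$ contribute at most
$$v^r\sum_{i\ge2}\frac{(rm_ru^r)^i}{i}\le v^r(rm_ru^r)^2=t_r^2.\qquad∎$$

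### 2.2. Proof of the Regularity Theorem 2.1

Fix $s$ with $2\le s\le n$. We apply Lemma 2.2 with
$$u=Bn^{-1/2},\qquad v=\sqrt s,\qquad B=2\sqrt e.$$
If $\delta_0$ is small, then $n$ is large, and we may assume $Bn^{-1/4}\le1/2$. The quantities $rm_ru^r$ are at most $B\sqrt\delta$ for $r=1$, at most $2B^2\delta$ for $r=2$, and at most $B^3\delta$ for $r\ge3$. (For the last bound, use $rm_r\le n$.) So the hypothesis of the lemma holds for small $\delta_0$.

Here $t_r=rm_r(Bn^{-1/2}s^{1/4})^r$. Thus $t_1^2\le B^2\delta\sqrt s$ and $t_2\le2B^2\delta\sqrt s$. Since $s\le n$,
$$\sum_{r\ge3}t_r\le B^3n^{-1/2}s^{3/4}\sum_{r\ge3}(Bn^{-1/4})^{r-3}\le2B^3n^{-1/2}s^{3/4},$$
and hence
$$\sum_{r\ge3}t_r^2\le4B^6s^{3/2}/n\le4B^6n^{-1/2}s.$$
The exponent in Lemma 2.2 is therefore at most $C_1\delta s$, with $C_1$ absolute.

The terms of (4) with $s(h)=s$ add up to
$$2^{-s}\sum_{s(h)=s}u^{s(h)}v^{c(h)}\le2^{-s}\big(e^{C_1\delta s}-1\big),$$
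where we have subtracted the term $h=1$ from the sum in the lemma. If $C_1\delta_0\le1/2$, it follows that
$$\|R_\lambda-1\|_2\le C_1\delta\sum_{s\ge2}s\,(\sqrt e/2)^s=O(\delta).$$
The second assertion follows because $d_n(\lambda)\le\min(1,\|R_\lambda-1\|_2)$. ∎

## 3. The limit law ($m_1/\sqrt n\to a$, $2m_2/n\to b$)

Every sequence of partitions has a subsequence along which
$$m_1/\sqrt n\to a\in[0,\infty],\qquad 2m_2/n\to b\in[0,1], \tag{5}$$
so we assume (5) throughout this section.

For $a,b<1$ and $j\ge2$, put
$$u_j=\begin{cases}a^j/\sqrt j,& j\text{ odd},\\ (a^j-b^{j/2})/\sqrt j,& j\text{ even},\end{cases}\qquad g_j(x)=\frac1{\sqrt{1+b^j}}\exp\Big(\frac{x^2}2-\frac{(x-u_j)^2}{2(1+b^j)}\Big).$$
Thus $g_j$ is the density of $N(u_j,1+b^j)$ with respect to $N(0,1)$. Both $u_j$ and $b^j$ decay geometrically, so $\sum_j\mathbb E|\log g_j(X_j)|<\infty$. Hence the product
$$G=\prod_{j\ge2}g_j(X_j)$$
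converges almost surely to a positive limit.

**Theorem 3.1 (Limit law).**

(a) *Suppose that $a<1$ and $b<1$. Then $(R_\lambda,\xi_2,\xi_3,\dots)$ converges to $(G,X_2,X_3,\dots)$ in finite-dimensional distributions, and $d_n(\lambda)\to\frac12\mathbb E|G-1|<1$. If $J=J(n)$ tends to infinity slowly enough, then*
$$\boxed{\ M_{\lambda,\nu}=(1+o(1))\,\frac{f^\nu}{z_\lambda}\prod_{j=2}^{J}g_j\big(\xi_j(\nu)\big),\ } \tag{6}$$
*where $o(1)$ tends to zero in Plancherel probability.*

(b) *Suppose that $a\ge1$ or $b=1$. Then $d_n(\lambda)\to1$.*

We prove (a) by discarding the parts of size at least $3$ and expanding what remains in Hermite polynomials. We then deduce (b) from (a) by deleting points at random.

### 3.1. The Hermite expansion of the limit

Define $\gamma_{j,k}$ by
$$\sum_{k\ge0}\gamma_{j,k}\,y^k=\exp\big(u_jy+b^jy^2/2\big).$$

**Lemma 3.2.** *For $a,b<1$, the partial products of $G$ converge in $L^2$. Moreover $\mathbb EG=1$, and*
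$$G=\sum_\rho\ \prod_{j\ge2}\gamma_{j,k_j}\mathrm{He}_{k_j}(X_j)$$
*in $L^2$. The sum is over all reduced types $\rho$, with $k_j$ as in Theorem 1.2.*

*Proof.* A Gaussian integral gives
$$\mathbb E\,g_j(X_j)^2=(1-b^{2j})^{-1/2}\exp\big(u_j^2/(1-b^j)\big).$$
The product of these numbers over $j\ge2$ is finite. So the partial products of $G$ form a martingale of mean $1$ that is bounded in $L^2$. Also
$$\mathbb E\big[g_j(X_j)e^{yX_j-y^2/2}\big]=\exp\big(u_jy+b^jy^2/2\big).$$
Since $\mathbb E\,\mathrm{He}_k(X_j)^2=k!$, this says that $g_j=\sum_k\gamma_{j,k}\mathrm{He}_k$. Now multiply these orthogonal expansions and pass to the limit. ∎

### 3.2. Partitions with parts 1 and 2 only

In this subsection $\lambda=(2^l,1^k)$, with $k/\sqrt n\to a<1$ and $2l/n\to b<1$. Let $R^{(s)}=\sum_{|\rho|=s}A_\rho\hat\chi_\rho$ be the part of (3) coming from permutations that move $s$ points.

**Lemma 3.3.** *For each fixed reduced type $\rho$,*
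$$n^{-|\rho|/2}A_\rho\longrightarrow\prod_{j\ge2}j^{-k_j/2}\gamma_{j,k_j}.$$

*Proof.* There are three families of nontrivial pieces.

| Type | Cycle lengths | Factor in $\omega$ | $r^{i-1}/i$ |
|---|---|---|---|
| $(1,i,0)$, $i\ge2$ | $(i)$ | $1$ | $1/i$ |
| $(2,i,0)$, $i\ge2$ | $(i,i)$ | $1$ | $2^{i-1}/i$ |
| $(2,i,1)$, $i\ge1$ | $(2i)$ | $-1$ | $2^{i-1}/i$ |

In (2) we have $I_1+2I_2=|\rho|$, and $n^{-|\rho|/2}(k)_{I_1}(l)_{I_2}\to a^{I_1}(b/2)^{I_2}$. So $n^{-|\rho|/2}A_\rho$ tends to the coefficient of $\prod_jp_j^{k_j}$ in
$$\exp\Big(\sum_{i\ge2}\frac{a^ip_i}{i}+\sum_{i\ge2}\frac{b^ip_i^2}{2i}-\sum_{i\ge1}\frac{b^ip_{2i}}{2i}\Big)=\prod_{j\ge2}\exp\Big(u_j\frac{p_j}{\sqrt j}+\frac{b^j}2\cdot\frac{p_j^2}{j}\Big).\qquad∎$$

The next lemma controls permutations of large support throughout the range $a,b<1$.

**Lemma 3.4.** *Fix $q$ with $\max(a,\sqrt b)<q<1$. For all large $n$, and all $s\ge1$,*
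$$\|R^{(s)}\|_2\le q^se^{O(\sqrt s)},$$
*with an absolute implied constant.*

*Proof.* An element of $Z_\lambda$ that moves $s$ points has as its support $i$ blocks of size $1$ and $t$ blocks of size $2$, where $i+2t=s$. On its support it is an element of
$$K_{i,t}=\mathfrak S_i\times(C_2\wr\mathfrak S_t)\le\mathfrak S_s.$$
Let $K_{i,t}(\rho)$ be the number of elements of $K_{i,t}$ of cycle type $\rho\vdash s$. For a reduced type $\rho\vdash s$ we then have
$$|A_\rho|\le\sum_{i+2t=s}\binom ki\binom lt K_{i,t}(\rho).$$

The squared norm of the permutation character of $\mathfrak S_s$ on the cosets of $K_{i,t}$ is
$$D_{i,t}=|K_{i,t}|^{-2}\sum_{\rho\vdash s}z_\rho K_{i,t}(\rho)^2.$$
By orthogonality, $\|R^{(s)}\|_2^2=\sum_\rho|A_\rho|^2z_\rho/(n)_s$. The triangle inequality and $|K_{i,t}|=i!\,2^t\,t!$ now give
$$\|R^{(s)}\|_2\le\sum_{i+2t=s}\frac{(k)_i\,2^t(l)_t}{\sqrt{(n)_s}}\sqrt{D_{i,t}}. \tag{7}$$

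The cosets of $K_{i,t}$ are the matchings with $t$ edges on $s$ points. So $D_{i,t}$ is the number of isomorphism classes of ordered pairs of such matchings. The union of two matchings splits into alternating paths and cycles, a common edge being a cycle of length $2$. On a given number of vertices there are at most three kinds of component. Hence $D_{i,t}$ is at most the number of three-coloured partitions of $s$, which is $e^{O(\sqrt s)}$.

Only terms with $i\le k$ and $t\le l$ occur in (7). For large $n$ we have $2l\le n-k-1$, and for these terms
$$(n)_s=(n)_i\,(n-i)_{2t}\ge(n-k)^i\prod_{j=0}^{t-1}(n-k-1-2j)^2.$$
Therefore, for large $n$,
$$\frac{(k)_i\,2^t(l)_t}{\sqrt{(n)_s}}\le\Big(\frac{k}{\sqrt{n-k}}\Big)^i\ \prod_{j=0}^{t-1}\frac{2l-2j}{n-k-1-2j}\le\Big(\frac{k}{\sqrt{n-k}}\Big)^i\Big(\frac{2l}{n-k-1}\Big)^t\le q^s.$$
There are at most $s+1$ terms in (7), and the lemma follows. ∎

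### 3.3. Proof of the Limit Theorem 3.1(a)

Split $\lambda$ into $\lambda^\circ=(2^{m_2},1^{m_1})$ and the partition $\kappa$ formed by its other parts. Put $n'=n-m_1-2m_2$, so that $n'\sim(1-b)n$. The map
$$T\varphi=\mathrm{Ind}_{\mathfrak S_{n-n'}\times\mathfrak S_{n'}}^{\mathfrak S_n}\big(\psi^{\lambda^\circ}\otimes\varphi\big)$$
sends $\psi^\kappa_{n'}$ to $\psi_n^\lambda$, and sends the regular character of $\mathfrak S_{n'}$ to $\psi_n^{\lambda^\circ}$. By Lemma 1.1 and Theorem 2.1,
$$\mathbb E|R_\lambda-R_{\lambda^\circ}|\le2d_{n'}(\kappa)=O(1/\sqrt{n'})\to0.$$
So it suffices to prove the convergence in distribution when $\lambda=\lambda^\circ$.

Fix $S$. By Lemma 3.3 and Theorem 1.2, the sum $\sum_{s\le S}R^{(s)}$ converges in distribution, jointly with the $\xi_j$, to the part of the series in Lemma 3.2 with $|\rho|\le S$. As $S\to\infty$, that part converges to $G$ in $L^2$. By Lemma 3.4,
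$$\lim_{S\to\infty}\ \limsup_{n\to\infty}\ \Big\|\sum_{s>S}R^{(s)}\Big\|_2=0.$$
These three facts give the joint convergence of $(R_\lambda,\xi_2,\xi_3,\dots)$.

It follows that $d_n(\lambda)\to1-\mathbb E\min(G,1)=\frac12\mathbb E|G-1|$, which is less than $1$ since $G>0$. For fixed $J$, the ratio $R_\lambda/\prod_{j\le J}g_j(\xi_j)$ converges in distribution to $\prod_{j>J}g_j(X_j)$. This tends to $1$ almost surely as $J\to\infty$, and a diagonal argument gives (6). ∎

Since $R_\lambda\ge0$ and $\mathbb ER_\lambda=1=\mathbb EG$, the variables $R_\lambda$ are uniformly integrable. So for any bounded continuous function $F$ of finitely many coordinates, we also have
$$\mathbb E\big[R_\lambda F(\xi)\big]\longrightarrow\mathbb E\big[G\,F(X)\big]. \tag{8}$$

### 3.4. Random deletion, and proof of the Limit Theorem 3.1(b)

For $U\subseteq\{1,\dots,n\}$, let $\lambda_U$ be the partition formed by the sizes of the blocks contained in $U$.

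**Lemma 3.5.** *Let $U$ contain each point independently with probability $\theta$. Then the mixture $\mathbb E_U[R_{\lambda_U}]\cdot\mathrm{Pl}$ is within total variation distance $d_n(\lambda)$ of $\mathrm{Pl}$.*

*Proof.* By convexity we may condition on $|U|=p$. The map $T=\mathrm{Ind}_{\mathfrak S_p}^{\mathfrak S_n}\mathrm{Res}_{\mathfrak S_p}^{\mathfrak S_n}$ satisfies the hypothesis of Lemma 1.1, and sends the regular character to a multiple of itself.

By Mackey's formula, $T\psi_n^\lambda$ has one summand for each double coset $\mathfrak S_p\,g\,Z_\lambda$. This summand is induced from the restriction of $\omega$ to $Z_\lambda\cap\mathrm{Sym}(U)$, where $U=g^{-1}\{1,\dots,p\}$. Its degree is proportional to the size of the double coset.

An element of $Z_\lambda$ that fixes one point of a block fixes every point of that block. Hence $Z_\lambda\cap\mathrm{Sym}(U)$ is conjugate to $Z_{\lambda_U}$, and the summand is $\psi_n^{\lambda_U}$. So the measure of $T\psi_n^\lambda$ is the average of $R_{\lambda_U}\cdot\mathrm{Pl}$ over all $p$-sets $U$, and Lemma 1.1 applies. ∎

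Suppose now that $a\ge1$ or $b=1$, and fix $\eta\in(0,1)$. If $a\ge1$, take $\theta=\eta\sqrt n/m_1$. Otherwise take $\theta=\eta$. The numbers of parts of $\lambda_U$ equal to $1$ and $2$ are binomial, with parameters $(m_1,\theta)$ and $(m_2,\theta^2)$. By Chebyshev's inequality, the two ratios (5) for $\lambda_U$ converge in probability to
$$(a',b')=\begin{cases}(\eta,\ \eta^2b/a^2),& a\ge1,\\ (\eta a,\ \eta^2),& a<1,\ b=1.\end{cases}$$
(If $a=\infty$, then $b'=0$.) In both cases $a',b'<1$.

Form $u_j$, $g_j$ and $G$ with the parameters $(a',b')$. Put $G_J=\prod_{j=2}^Jg_j$ and $F=G_J/(1+G_J)$, so that $0\le F\le1$. The convergence (8) holds for every sequence of partitions with limits $(a',b')$. Hence it holds in probability for the random sequence $\lambda_U$ and, by boundedness, on average over $U$. Lemma 3.5 therefore gives
$$\liminf_n d_n(\lambda)\ge\mathbb E\big[(G-1)F(X)\big]=1-\mathbb E\,\frac{2G_J(X)}{1+G_J(X)}\ge1-\mathbb E\sqrt{G_J(X)}.$$
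Another Gaussian integral gives
$$\mathbb E\sqrt{G_J(X)}=\prod_{j=2}^J\Big(\frac{2\sqrt{1+b'^j}}{2+b'^j}\Big)^{1/2}\exp\Big(-\frac{u_j^2}{4(2+b'^j)}\Big),$$
and every factor is at most $1$.

Now let $\eta\to1$. In the first case $a'\to1$, and the exponentials with $j$ odd bound the limit by $\exp\big(-\sum_{3\le j\le J,\ j\text{ odd}}1/(12j)\big)$. In the second case $b'\to1$, and the limit is at most $(2\sqrt2/3)^{(J-1)/2}$. Both bounds tend to $0$ as $J\to\infty$. Hence $d_n(\lambda)\to1$. ∎

### 3.5. Application: the thresholds for rectangles and hooks

**Corollary 3.6.** *A sequence of higher Lie characters tends to be regular if and only if $m_1=o(\sqrt n)$ and $m_2=o(n)$. In particular, the characters of the rectangles $(m^k)$, with $mk\to\infty$, tend to be regular if and only if $m\ge3$ from some point on.*

*Proof.* Sufficiency is Theorem 2.1. If the condition fails, pass to a subsequence satisfying (5) with $(a,b)\ne(0,0)$. If $a\ge1$ or $b=1$, then $d_n(\lambda)\to1$. Otherwise $g_3$ is not constant, so $G$ is not constant, and $d_n(\lambda)$ has a positive limit. ∎

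**Corollary 3.7.** *Let $\lambda=(n-k,1^k)$, with $k/\sqrt n\to a\in[0,\infty]$, and let $\Phi$ be the standard Gaussian distribution function. Then*
$$d_n(\lambda)\longrightarrow\begin{cases}2\,\Phi\Big(\tfrac12\sqrt{-\log(1-a^2)-a^2}\Big)-1,& a<1,\\[2pt] 1,& a\ge1.\end{cases}$$

*Proof.* Here $b=0$. For $a<1$, the variable $\log G$ is Gaussian with mean $-V/2$ and variance
$$V=\sum_{j\ge2}a^{2j}/j=-\log(1-a^2)-a^2.$$
Hence $\frac12\mathbb E|G-1|=2\Phi(\sqrt V/2)-1$. The case $a\ge1$ is Theorem 3.1(b). ∎

*Remarks.*

*1.* Since $G>0$, the irreducibles that do not occur in $\psi^\lambda$ have Plancherel measure tending to $0$ whenever $a,b<1$.

*2.* Replacing $\omega$ by the trivial character gives the character of $\mathfrak S_n$ acting by conjugation on the class of type $\lambda$. The only change in the proofs is the sign in the last row of the table in Lemma 3.3. So Theorems 2.1 and 3.1 and Corollary 3.6 hold for these characters as well, with $u_j=(a^j+b^{j/2})/\sqrt j$ for even $j$.

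## 4. Balanced irreducibles

Fix $A>1$. A partition $\nu\vdash n$ is *$A$-balanced* if it has at most $A\sqrt n$ rows and at most $A\sqrt n$ columns. For such $\nu$ the quantity
$$x(\nu)=\sqrt n\,\hat\chi^\nu_{(2)}=\frac{2\sqrt n}{n(n-1)}\sum_{(i,j)\in\nu}(j-i)$$
is bounded. It is of order $n^{-1/2}$ for Plancherel-typical $\nu$, but can be of order $1$ for other balanced shapes. This makes those shapes more sensitive to the small parts of $\lambda$.

**Theorem 4.1 (Uniform asymptotics).** *There is $\varepsilon=\varepsilon(A)>0$ with the following property. Suppose that $m_r/n^{r/4}\to\alpha_r<\infty$ for $r=1,2,3,4$, and that $\alpha_4\le\varepsilon$. Then, uniformly over $A$-balanced $\nu$, with $x=x(\nu)$,*
$$\boxed{\ M_{\lambda,\nu}=(1+o(1))\,\frac{f^\nu}{z_\lambda}\,\exp\Big(\sum_{r=1}^4\frac r2\,\alpha_r^2x^r-\alpha_2x-\alpha_4x^2\Big).\ }$$

*Remarks.*

*1.* If $m_r=o(n^{r/4})$ for $r\le4$, then $M_{\lambda,\nu}\sim f^\nu/z_\lambda$ uniformly, and every $A$-balanced irreducible occurs in $\psi^\lambda$ for large $n$. This covers all rectangles of width at least $5$.

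*2.* The polynomial in the exponent vanishes identically only if all four $\alpha_r$ are zero. Nearly rectangular shapes realize every limit of $x$ with $|x|<A-1/A$. So none of the four conditions in Remark 1 can be weakened from $o$ to $O$.

### 4.1. A character bound

We use three published results.

* (Féray and Śniady [FS, Thm. 1].) There is an absolute constant $C_0$ such that, if $\nu$ has at most $N$ rows and $N$ columns and $\ell=s(g)-c(g)$, then $|\hat\chi^\nu(g)|\le\big(C_0\max(N,\ell)/n\big)^{\ell}$.
* (Okounkov and Olshanski [OO, Thms. 8.1 and 11.1].) Let $\mu\subseteq\nu$, where $|\mu|=s$ and $\nu$ has at most $N$ rows. The number $f^{\nu/\mu}$ of standard tableaux of shape $\nu/\mu$ satisfies
$$\frac{f^{\nu/\mu}}{f^\nu}=\frac1{(n)_s}\sum_T\ \prod_{(i,j)\in\mu}\big(\nu_{T(i,j)}-j+i\big),$$
where $T$ runs over the reverse semistandard tableaux of shape $\mu$ with entries at most $N$.
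* (Biane [Bi, Thm. 1.3].) For fixed $t$, we have $n^{t/2}\hat\chi^\nu_{(2^t)}=x(\nu)^t+o(1)$, uniformly over $A$-balanced $\nu$.

The first bound is too weak for permutations of large support. For these we estimate skew dimensions, an approach taken by Teyssier [Te]. The simple version that we need is proved below.

**Lemma 4.2.** *Put $\theta_s=\min(n^{-1/2}s^{1/4},\,n^{-1/3})$. There is $K=K(A)\ge1$ such that, for $A$-balanced $\nu$ and $g\ne1$, with $s=s(g)$ and $c=c(g)$,*
$$|\hat\chi^\nu(g)|\le K^s\,\theta_s^{\,s-c}.$$

*Proof.* Let $N=\lfloor A\sqrt n\rfloor$. If $s\le n^{2/3}$, then $\theta_s=n^{-1/2}s^{1/4}\ge\max(n^{-1/2},s/n)$, and the Féray–Śniady bound suffices.

Suppose that $s>n^{2/3}$, so that $\theta_s=n^{-1/3}\ge s^{-1/2}$. Each factor in the Okounkov–Olshanski formula has absolute value at most $2N$. By the hook-content formula, the number of tableaux $T$ is at most $(2N)^sf^\mu/s!$. With (1), this gives
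$$f^{\nu/\mu}/f^\nu\le(4eA^2)^sf^\mu/s!.$$
Let $\rho$ be the reduced type of $g$. By the branching rule and the Cauchy–Schwarz inequality,
$$|\hat\chi^\nu(g)|\le\sum_{\mu\vdash s}\frac{f^{\nu/\mu}}{f^\nu}\,|\chi^\mu_\rho|\le\frac{(4eA^2)^s}{s!}\sum_{\mu\vdash s}f^\mu|\chi^\mu_\rho|\le(4eA^2)^s\sqrt{\frac{z_\rho}{s!}}.$$
By (1), the square root is at most $e^{s/2}s^{-(s-c)/2}\le e^{s/2}\theta_s^{\,s-c}$. ∎

### 4.2. Proof of Theorem 4.1

We first bound the terms of (3) with $s(h)=s$, uniformly in $s$ and $\nu$. Apply Lemma 2.2 with $u=2K\theta_s$ and $v=1/\theta_s$. Since $\theta_s\le n^{-1/3}$, we have $rm_ru^r=O(n^{-r/12})$ for $r\le4$. For $r\ge5$ and large $n$, we have $rm_ru^r\le n(2Kn^{-1/3})^5$. So the hypothesis of the lemma holds for large $n$.

Here $t_r=rm_r(2K)^r\theta_s^{r/2}$. For $r\le4$, the bound $\theta_s\le n^{-1/2}s^{1/4}$ gives
$$t_r\le r(2K)^r(\alpha_r+o(1))\,s^{r/8}.$$
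Using $n\theta_s^2\le\sqrt s$, we also have
$$\sum_{r\ge5}t_r\le(2K)^4\sqrt s\,\sum_{r\ge5}(2Kn^{-1/6})^{r-4}=O\big(n^{-1/6}\sqrt s\,\big).$$
The exponent in Lemma 2.2 is therefore at most
$$C_2s^{3/4}+\big(16(2K)^8\alpha_4^2+o(1)\big)s,$$
where $C_2$ does not depend on $s$ or $n$. Choose $\varepsilon$ so that $16(2K)^8\varepsilon^2=1/4$. Then for all large $n$ and all $s\ge2$, Lemma 4.2 gives
$$\sum_{s(h)=s}|\hat\chi^\nu(h)|\le2^{-s}\sum_{s(h)=s}u^{s(h)}v^{c(h)}\le(\sqrt e/2)^s\exp\big(C_2s^{3/4}\big).$$
This is summable in $s$, so it remains to evaluate the terms of (3) for each fixed $s$.

For fixed $s$ there are finitely many choices of the numbers $N_\tau$ in (2). Put $\alpha_r=0$ for $r\ge5$, so that $m_r/n^{r/4}\to\alpha_r$ for every $r$. By Lemma 4.2, $\hat\chi^\nu(h)=O(n^{-(s-c(h))/2})$. Hence the total contribution of a given choice of the $N_\tau$ is at most a constant times the product, over its nontrivial pieces, of
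$$m_r^i\,n^{-(ri-\gcd(r,w))/2}=(\alpha_r+o(1))^i\ n^{-(ri-2\gcd(r,w))/4}.$$
The cycles of a nontrivial piece have length $ri/\gcd(r,w)\ge2$. So each factor is bounded, and it tends to zero unless $r\le4$ and the piece is an involution.

The involutions are the pieces of type $(r,2,0)$ and, for even $r$, of type $(r,1,r/2)$. The first kind consists of $r$ transpositions, contributes $1$ to $\omega$, and has $r^{i-1}/i=r/2$. The second kind consists of $r/2$ transpositions, contributes $-1$ to $\omega$, and has $r^{i-1}/i=1$.

By (2) and Biane's theorem, the elements with $N_r$ pieces of the first kind and $N'_r$ of the second contribute
$$\prod_{r=1}^4\frac{\big(\tfrac r2\alpha_r^2x^r\big)^{N_r}}{N_r!}\ \prod_{r\in\{2,4\}}\frac{\big(-\alpha_rx^{r/2}\big)^{N'_r}}{N'_r!}+o(1)$$
to $R_\lambda(\nu)$, uniformly in $\nu$. Summing over the $N_r$ and $N'_r$ gives the stated exponential, with an additive error $o(1)$. Since $x$ is bounded, the exponential is bounded away from zero, so the error may be written multiplicatively. ∎
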